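\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}

\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{exam}[prop]{Example}

\newcommand\go{\rightsquigarrow}

\begin{document}

\title[Property $H$ for sufficiently large Artin--Tits groups]{A short proof of Property $H$ for sufficiently large Artin--Tits groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dehornoy conjectured that, in an Artin--Tits group, any word equal to the identity can be rewritten to the empty word by braid relations, subword reversing and free cancellation, with no insertion of a cancelling pair. Godelle and Rees proved this for the groups of sufficiently large type. We give a short, self-contained proof of their theorem. It consists of a computation with two generators and one application of Euler's formula, and uses no geodesics, coset transversals or amalgamated products.
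\end{abstract}

\maketitle

\section{Introduction}

Take a finite set $S$, and attach a label $m_{s,t}\in\{2,3,\dots,\infty\}$ to each edge $\{s,t\}$ of the complete graph on $S$. These data define an \emph{Artin--Tits presentation} $\langle S\mid R\rangle$, in which $R$ consists of one relation
$$\underbrace{sts\cdots}_{m_{s,t}}=\underbrace{tst\cdots}_{m_{s,t}}$$
for each finite label. The groups so presented include the free groups, the free abelian groups and the braid groups. The presentation is of \emph{large type} when no label equals $2$. It is \emph{sufficiently large} \cite{HoR2} when, in every triangle with three finite labels, either all the labels equal $2$ or none does.

A word that represents the identity can be brought to the empty word by applying relations and by deleting and inserting pairs $ss^{-1}$ or $s^{-1}s$. The insertions are the awkward steps, since nothing in the word shows where to make them. Dehn's algorithm avoids them in hyperbolic groups, but an Artin--Tits group with a finite label contains $\mathbb Z^2$. The following rules were proposed as a substitute \cite{Deh,DeG}.

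\begin{defi}
The \emph{special transformations} of a word on $S\cup S^{-1}$ are listed below. Here $u=v$ is any relation of $R$, with its sides in either order, and $u=u_1u_2$ and $v=v_1v_2$ are factorizations of its sides as words.
\begin{itemize}
\item[-] \emph{Type $0$}: delete a factor $ss^{-1}$ or $s^{-1}s$, with $s\in S$.
\item[-] \emph{Type $1$}: change a factor $v$ to $u$, or a factor $v^{-1}$ to $u^{-1}$.
\item[-] \emph{Type $2$}: change a factor $v_1^{-1}u_1$ to $v_2u_2^{-1}$, if $u_1$ and $v_1$ are non-empty; or change a factor $v_2u_2^{-1}$ to $v_1^{-1}u_1$, if $u_2$ and $v_2$ are non-empty.
\end{itemize}
We write $w\go w'$ when a finite, possibly empty, sequence of these leads from $w$ to~$w'$.
\end{defi}

\begin{exam}
If $m_{s,t}=3$, the relation $s\cdot ts=t\cdot st$ gives $s^{-1}t\go tst^{-1}s^{-1}$. Thus a transformation of type $2$ may lengthen a word.
\end{exam}

Let $\overline w$ denote the element represented by $w$, and $\varepsilon$ the empty word. Our purpose is to give a simple proof of the following result.

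\begin{theo}[Godelle and Rees \cite{GR}]\label{TH1}
If $\langle S\mid R\rangle$ is a sufficiently large Artin--Tits presentation, then every word $w$ on $S\cup S^{-1}$ satisfies
\begin{equation}\label{eq:H}
w\go\varepsilon\iff\overline w=1.
\end{equation}
\end{theo}

A presentation for which \eqref{eq:H} always holds is said to have \emph{Property~$H$}. Dehornoy \cite[Conj.~3.28]{Deh} conjectured that every Artin--Tits presentation has it, and the spherical and FC types were settled in \cite{DeG}.

The proof in \cite{GR} rests on the theorem of Holt and Rees \cite{HoR} that, in large type, critical sequences of rewrites take any word to its shortlex normal form. With the convexity of parabolic subgroups, this yields coset transversals and a stronger Property~$H^\#$, which is then carried through amalgamated products by a theorem of \cite{DeG}. Dehornoy, Holt and Rees \cite{DHR} obtained a quantitative version by analysing the methods of \cite{HoR2,GR}. Critical sequences have since been extended to presentations with no label $3$, where they again give Property~$H$ \cite{BCM}, and to those with no $A_3$ or $B_3$ subdiagram \cite{BCHMR}. All these treatments depend on a theory of geodesic words that takes an article of its own to establish.

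The proof below assumes only three textbook facts: van Kampen's lemma, the normal form theorem for free products (see \cite{LS} for both), and Euler's formula. It treats commuting and non-commuting generators together, and it uses the labels only through one inequality.

\begin{theo}\label{TH2}
An Artin--Tits presentation has Property~$H$ provided that
\begin{equation}\label{eq:tri}
\frac1{m_{r,s}}+\frac1{m_{s,t}}+\frac1{m_{r,t}}\le1
\end{equation}
for every triangle $\{r,s,t\}$ whose labels are finite and not all equal to $2$.
\end{theo}

This also covers the two-dimensional Artin--Tits groups. These lie within the scope of \cite{BCHMR}, so our contribution is the proof rather than the extra cases. We bypass Property~$H^\#$, and do not reprove the second theorem of \cite{GR}, which concerns that property for a family that allows pieces of spherical type.

Several ideas are borrowed. Diagrams whose cells carry arbitrary two-generator relators are due to Appel and Schupp \cite{ApS}, as is Lemma~\ref{lem:girth}. We draw them in dual form, as pictures (see \cite{BoP}), with the angles $\pi/m_{s,t}$ familiar from \cite{ChD}. Dehornoy and Godelle \cite[Sec.~1.2]{DeG} considered the approach of Appel and Schupp and noted an obstacle: a two-generator word cannot always be transformed into a given shorter word for the same element. It turns out that only targets with at most $m_{s,t}$ syllables are needed, and these can always be reached. To show this we use the blocks and the exchange of blocks from \cite[Sec.~2]{GR}, where they are called the $\star$-decomposition and type $2^\star$. For commuting generators we use the bigon removal of Casson and Sageev \cite{Sag}, and a stripped-down form of Wise's rectification of disc diagrams \cite{Wis}. Whatever we use from these sources is proved here.

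Section~\ref{sec:dih} deals with two generators. Pictures are defined in Section~\ref{sec:pic}, and a minimal counterexample is examined in Section~\ref{sec:min}. In Section~\ref{sec:skel} we extract a plane graph from it and bound its curvature, and the theorems follow in Section~\ref{sec:end}.

\section{Rewriting in dihedral Artin--Tits groups}\label{sec:dih}

The aim of this section is to prove Lemma~\ref{lem:girth} and Proposition~\ref{prop:dih}, the two facts about two-generator groups that the pictures will require.

\subsection{Preliminaries}\label{sec:prelim}
A word is \emph{positive} if its letters lie in $S$, \emph{negative} if they lie in $S^{-1}$, and \emph{signed} in either case. Its \emph{syllables} are its maximal factors that involve a single generator. The exponent sum of $w$ depends only on $\overline w$. Special transformations preserve $\overline w$, and those of type $1$ are reversible. When $m_{s,t}=2$, swapping adjacent letters $s^{\pm1}$ and $t^{\pm1}$ is a transformation of type $1$ or $2$, whatever the signs.

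For finite $m_{s,t}$, let $A_{s,t}$ be the \emph{dihedral} Artin--Tits group, presented by $s$, $t$ and their one relation. The factor changed by a transformation of type $1$ or $2$ involves both generators of the relation used. So if $w$ is a word in $s^{\pm1},t^{\pm1}$ and $w\go\varepsilon$, then $w$ is already trivial in $A_{s,t}$.

For the rest of the section we fix $s,t$ with $3\le m=m_{s,t}<\infty$, and all words are in $s^{\pm1},t^{\pm1}$. We write $\Delta$ for the word $sts\cdots$ of length $m$.

\subsection{Block decomposition}
We use the classical homomorphism
$$\phi\colon A_{s,t}\to\langle a\mid a^m\rangle*\langle\sigma\mid\sigma^2\rangle,\qquad \phi(s)=a\sigma,\quad\phi(t)=\sigma a.$$
It is well defined because both sides of the relation map to $\sigma^m$. Say that $s$ and $t^{-1}$ have \emph{kind} $0$, and that $t$ and $s^{-1}$ have \emph{kind} $1$. A letter is determined by its kind $e$ and its sign $\pm1$, and its image is $\sigma^ea^{\pm1}\sigma^{1-e}$.

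The \emph{blocks} of a freely reduced word $w\neq\varepsilon$ are its maximal signed factors in which the two generators alternate. Adjacent letters lie in the same block exactly when their kinds differ. Hence, if the blocks have exponent sums $k_1,\dots,k_n$, and the first and last letters of $w$ have kinds $e$ and $f$, then
\begin{equation}\label{eq:phi}
\phi(w)=\sigma^e\,a^{k_1}\sigma a^{k_2}\cdots\sigma a^{k_n}\,\sigma^{1-f}.
\end{equation}
Moreover $e,k_1,\dots,k_n$ determine $w$.

\begin{lemm}[{\cite[Lemma~6]{ApS}}]\label{lem:girth}
If $w\ne\varepsilon$ is cyclically reduced and trivial in $A_{s,t}$, then the generator changes at least $2m$ times around the cyclic word $w$.
\end{lemm}

\begin{proof}
The exponent sum is zero, so both signs occur. After a cyclic permutation, and by symmetry, $w$ begins with $s$ and ends with $t^{-1}$. Then \eqref{eq:phi} gives $a^{k_1}\sigma\cdots a^{k_n}\sigma=1$. At least two of the $k_i$ are divisible by $m$. Otherwise we could rotate the product so that none of $k_2,\dots,k_n$ is, and it would be non-trivial by the normal form theorem. So two blocks have length at least $m$, and together they contain at least $2m-2$ changes of generator. The cyclic word also changes sign at least twice, and each change of sign is a further change of generator.
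\end{proof}

Call a word \emph{$\Delta$-free} if it is freely reduced and has no block of length $m$ or more. For such a word \eqref{eq:phi} is a normal form, so $\phi(w)$ determines $e$, $f$, $n$ and the residues of the $k_i$ modulo $m$.

\begin{lemm}\label{lem:swap}
If two $\Delta$-free words $x$ and $y$ have the same image under $\phi$ and the same number of negative blocks, then $x\go y$.
\end{lemm}

\begin{proof}
As $0<|k_i|<m$, a $\Delta$-free word is determined by its image and the signs of its blocks. It is therefore enough to exchange the signs of two adjacent blocks, when these are opposite, while keeping the word $\Delta$-free.

Let the two blocks have exponent sums $(-p,q)$ or $(p,-q)$, with $0<p,q<m$. One transformation of type $2$ replaces them by two blocks with sums $(m-p,q-m)$ or $(p-m,m-q)$ respectively. The old and new factors are $\Delta$-free and have the same image, so they begin with letters of the same kind and end with letters of the same kind. Thus the new factor neither cancels nor merges with a neighbouring block.
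\end{proof}

\subsection{Words with few syllables}

\begin{prop}\label{prop:dih}
Let $v$ be a freely reduced word with at most $m$ syllables. Then $u\go v$ for every word $u$ that equals $v$ in $A_{s,t}$.
\end{prop}

\begin{proof}
Call a word $\Delta^jx$ \emph{standard} if $x$ is $\Delta$-free, and is positive when $j>0$ and negative when $j<0$.

An alternating positive word of length $m+1$ begins with one side of the relation and ends with the other. So type $1$ transformations slide $\Delta$ past a positive letter in either direction, possibly changing that letter. Next to a negative letter, one of the two sides of the relation produces a cancellation. The same holds for $\Delta^{-1}$, with the signs exchanged. Consequently a word that is neither signed nor $\Delta$-free can be shortened, by cancelling directly or by sliding $\Delta^{\pm1}$ up to a letter of the opposite sign. Also, a signed word can be made standard by type $1$ transformations, by collecting the factors $\Delta^{\pm1}$ on the left.

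Hence $u\go\Delta^jx$ for some standard word. The word $v$ is $\Delta$-free or signed, because a block of length at least $m$ would meet all its syllables. As type $1$ is reversible, $\Delta^ly\go v$ for some standard word $\Delta^ly$.

Since $\phi(\Delta)\in\{1,\sigma\}$, the words $x$ and $y$ have the same number $n$ of blocks, with the same residues $r_1,\dots,r_n\in\{1,\dots,m-1\}$. If $x$ has $\nu$ negative blocks, the exponent sum of $\Delta^jx$ is $\sum r_i+m(j-\nu)$. So $d=j-\nu$ has the same value for both standard words. Now $\nu=0$ if $j>0$ and $\nu=n$ if $j<0$, so in all cases $\nu=\min(n,\max(0,-d))$. Thus $x$ and $y$ have equally many negative blocks, and $j=l$. Then $\phi(x)=\phi(y)$, and Lemma~\ref{lem:swap} gives $u\go\Delta^jx\go\Delta^jy\go v$.
\end{proof}

\section{Property $H$ for sufficiently large Artin--Tits groups}

From now on $\langle S\mid R\rangle$ satisfies the hypothesis of Theorem~\ref{TH2}. We draw a smallest counterexample to Property~$H$ in a disc, and show that it violates Euler's formula.

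\subsection{Pictures}\label{sec:pic}

\begin{defi}
A \emph{picture} consists of a closed disc $D$ with a base point on $\partial D$, finitely many disjoint closed discs in its interior, called \emph{hubs}, and finitely many curves running outside the hubs, called \emph{strands}. A strand is a simple closed curve, or a simple arc with each end on a hub or on $\partial D$ away from the base point. It has a \emph{colour} in $S$ and a transverse orientation, so a path transverse to the strands spells a word. Strands meet only in transverse double points, called \emph{crossings}. We require that
\begin{enumerate}
\item if strands of colours $s$ and $t$ cross, then $s\ne t$ and $m_{s,t}=2$;
\item each hub has a \emph{type} $\{s,t\}$ with $3\le m_{s,t}<\infty$, and the cyclic word around it is a word in $s^{\pm1},t^{\pm1}$ that is trivial in $A_{s,t}$.
\end{enumerate}
It is a picture \emph{for} the word read along $\partial D$ from the base point; all circles are read anticlockwise. Its \emph{size} is the total number of hubs, strands and crossings.
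\end{defi}

Every word $w$ with $\overline w=1$ has a picture. Indeed, place a van Kampen diagram for $w$ inside $D$ and draw an arc across each edge, extended to $\partial D$ wherever it leaves the diagram. Join opposite arcs inside each commutation square, and put a hub in every other cell.

The ends of strands cut $\partial D$ and the boundaries of the hubs into arcs, called \emph{corners}. The one containing the base point is the \emph{base corner}, and the other corners of $\partial D$ are \emph{outer}. A corner of a hub is \emph{mixed} if its two strands have different colours.

\begin{defi}
A \emph{strip} is a disc in $D$, containing no hub, that lies between two segments of strands, its \emph{sides}. At each of its two ends, either the sides are joined by a corner, or they meet at a crossing and the strip fills one of the four angles there. A corner of a hub is \emph{exposed} if it is one end of a strip whose other end is an outer corner and whose sides carry no crossing.
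\end{defi}

The corners of a hub cannot all be exposed, since the corresponding outer corners would then cover $\partial D$. So its exposed corners fall into maximal sequences of consecutive corners, which we call \emph{runs}.

\subsection{Minimal pictures}\label{sec:min}
Suppose that Property~$H$ fails. Among the pictures for words that cannot be transformed into $\varepsilon$, fix one of least size, and let $w$ be its word. Then $w\ne\varepsilon$, and there is no smaller picture for $w$, or for any $w'$ with $w\go w'$. The remaining lemmas all concern this picture.

\begin{lemm}\label{lem:hub}\leavevmode
\begin{enumerate}
\item No strand is closed, and the word of each hub is non-empty and cyclically reduced.
\item Two distinct corners of one hub, or of two hubs of the same type, cannot be joined by an arc whose interior avoids all strands and hubs.
\end{enumerate}
\end{lemm}

\begin{proof}
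(1) A closed strand, or a hub with no strands, can be erased. Two consecutive ends on a hub that spell inverse letters can be detached from it and joined to each other; we erase the resulting strand if it is closed. Each operation gives a smaller picture for $w$.

(2) If the arc joins two different hubs, thickening it merges them into one hub and lowers the size. Suppose that it joins a hub $P$ of type $\{s,t\}$ to itself. Together with part of $\partial P$, it bounds a disc $D'$ that does not contain $P$. The contents of $D'$ form a smaller picture, for a non-empty word $x$ in $s^{\pm1},t^{\pm1}$. By minimality $x\go\varepsilon$, so $x$ is trivial in $A_{s,t}$ by Section~\ref{sec:prelim}. Erasing the contents of $D'$ deletes the factor $x^{-1}$ from the word of $P$, and so leaves a smaller picture for $w$.
\end{proof}

\begin{lemm}\label{lem:strip}\leavevmode
\begin{enumerate}
\item Every piece of a strand inside a strip runs from one side to the other.
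\item No strand enters a strip that has a mixed corner at one end.
\item No strand joins the two ends of an outer corner, and no strip has an outer corner at one end and a crossing at the other.
\end{enumerate}
\end{lemm}

\begin{proof}
Suppose that every piece inside some strip joins the two sides. Then the colour of each piece is allowed to cross the colours of both sides. So we may \emph{switch} the strip: reroute each of the two bounding strands along the opposite side, and pull them apart at any end that is a crossing. This removes those crossings, and the number of other crossings is unchanged.

(1) A piece with both ends on one side cuts off a strip with a crossing at each end. Take such a strip that is minimal under inclusion. Every piece inside it joins its two sides, and switching it gives a smaller picture for $w$.

(2) Let the hub have type $\{s,t\}$. By (1), the colour $r$ of an entering strand would satisfy $m_{r,s}=m_{r,t}=2$. As $3\le m_{s,t}<\infty$, this contradicts \eqref{eq:tri}.

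(3) In the first case, erasing the strand changes $w$ by a transformation of type $0$. In the second, switching the strip swaps two adjacent letters of $w$ whose generators have label $2$, which is a transformation of type $1$ or $2$. Either way the size drops.
\end{proof}

\begin{lemm}\label{lem:run}
Consider a run on a hub of type $\{s,t\}$, and write the word of the hub as $uv^{-1}$, where $u$ is spelled by the strands of the run. Then $v$ has more than $m_{s,t}$ syllables.
\end{lemm}

\begin{proof}
The strands of the run lead, without crossings, to consecutive letters of $w$, so $w=w_1uw_2$. Pushing $\partial D$ inwards over these strands and over the hub gives a smaller picture for $w_1vw_2$. The word $v$ is freely reduced and equals $u$ in $A_{s,t}$. If it had at most $m_{s,t}$ syllables, Proposition~\ref{prop:dih} would give $w\go w_1vw_2$.
\end{proof}

\subsection{The skeleton and its curvature}\label{sec:skel}
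Three strands that cross one another can enclose a triangle, which would spoil the count of angles. We remove all such regions by keeping only part of the picture.

Start with $\partial D$ and the hubs, and redraw the strands one at a time, in any order. If a strand misses what has been drawn of the earlier strands, draw all of it. Otherwise draw it from each of its two ends, and stop on first meeting a drawn part of an earlier strand. The stopping points are called \emph{junctions}. As there are no triple points, the earlier strand is drawn on both sides of a junction. So a junction has the shape $\top$, or the shape $+$ if both segments stop there.

Now shrink each hub to a point, and shrink $\partial D$ to a point $\omega$. We obtain a graph in the sphere, the \emph{skeleton}, whose vertices are $\omega$, the hubs and the junctions. It has no isolated vertex, but it need not be connected. Its \emph{faces} are the components of its complement; they may contain undrawn pieces of strands.

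\begin{lemm}\label{lem:touch}
Every face has a corner at a hub or at $\omega$.
\end{lemm}

\begin{proof}
Before any strand is drawn, the only region touches $\partial D$. Each new segment starts on a hub or on $\partial D$ and runs through a single region. It replaces that region by one or two regions, each of which touches the starting point.
\end{proof}

We assign angles $\theta\in[0,\pi]$ to the skeleton as follows.
\begin{itemize}
\item[-] At $\omega$, every angle is $0$.
\item[-] At a junction, the angles are $\frac\pi2,\frac\pi2,\pi$ or $\frac\pi2,\frac\pi2,\frac\pi2,\frac\pi2$, as its shape suggests.
\item[-] At a hub of type $\{s,t\}$, an exposed corner has angle $0$. An unexposed corner adjacent to $i\in\{1,2\}$ exposed corners has angle $i\pi/2$. Any other corner has angle $\pi/m_{s,t}$ if it is mixed, and $0$ if it is not.
\end{itemize}
The \emph{curvatures} of a vertex $P$ and of an open face $F$ are
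$$\kappa(P)=2\pi-\sum_{\theta\text{ at }P}\theta,\qquad \kappa(F)=2\pi\chi(F)-\sum_{\theta\text{ in }F}(\pi-\theta).$$
With $V$ vertices and $E$ edges there are $2E$ angles, so Euler's formula $V-E+\sum_F\chi(F)=2$ becomes
\begin{equation}\label{eq:euler}
\sum_P\kappa(P)+\sum_F\kappa(F)=4\pi.
\end{equation}

\begin{lemm}\label{lem:vertex}
Every vertex other than $\omega$ has curvature at most $0$.
\end{lemm}

\begin{proof}
A junction has curvature $0$. Consider a hub of type $\{s,t\}$, and put $m=m_{s,t}$. If it has no run, Lemmas~\ref{lem:hub}(1) and~\ref{lem:girth} provide $2m$ corners of angle $\pi/m$. Each run gives $\pi/2$ to the corner beyond each of its ends, so two runs already account for $2\pi$. If there is exactly one run, it accounts for $\pi$. By Lemma~\ref{lem:run} there are then at least $m$ mixed corners between consecutive letters of $v$, and each has angle $\pi/m$.
\end{proof}

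\begin{lemm}\label{lem:face}
The face containing the base corner has curvature at most $\pi$, and every other face has curvature at most $0$.
\end{lemm}

\begin{proof}
Each term $\pi-\theta$ is non-negative, and equals $\pi$ at $\omega$. Also $\chi(F)=1$ if $F$ is a disc, and $\chi(F)\le0$ otherwise. This settles the face containing the base corner, the faces that are not discs, and those with two or more corners at $\omega$.

Let $F$ be any other face. Its boundary follows a single strand until it reaches a \emph{turn}, by which we mean a corner or a right angle at a junction. Only turns contribute to $\sum(\pi-\theta)$, and we must show that this sum is at least $2\pi$.

\smallskip
\emph{Case 1: $F$ has one corner at $\omega$, and it is outer.} This corner contributes $\pi$. By Lemma~\ref{lem:strip}(3) there is at least one other turn.

If there is exactly one, then $F$ is a strip, and by the same lemma that turn is a corner $c$ of a hub. If no strand enters $F$, then $c$ is exposed. If some strand does, it crosses both sides and $c$ is not mixed, by Lemma~\ref{lem:strip}(1) and~(2). As both its strands carry crossings, $c$ is then adjacent to no exposed corner. In either event $c$ has angle $0$ and contributes $\pi$.

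Suppose that there are two or more other turns. A turn of angle $\pi$ lies between two exposed corners, so both its strands run without crossings to $\omega$, and it would be the only other turn of $F$. Hence each of these turns contributes at least $\pi/2$.

\smallskip
\emph{Case 2: $F$ has no corner at $\omega$.} No corner of $F$ is exposed or adjacent to an exposed corner, since otherwise the boundary of $F$ would follow an uncrossed strand to $\omega$. So a turn at which the colour changes from $s$ to $t$ contributes $\pi-\pi/m_{s,t}\ge\pi/2$, whether it is at a hub or at a junction. A turn with no change of colour contributes~$\pi$.

Let there be $p$ turns of the first sort and $q$ of the second. We are done if $p+2q\ge4$. Since the boundary closes up, $p\ne1$, and by Lemma~\ref{lem:touch} some turn is at a hub. This leaves three possibilities.
\begin{itemize}
\item[-] $(p,q)=(0,1)$. A strand joins the two ends of a corner of a hub, and spells inverse letters there. This contradicts Lemma~\ref{lem:hub}(1).
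\item[-] $(p,q)=(2,0)$. Both turns involve the same colours $s,t$. One is at a hub, so $m_{s,t}\ge3$ and both are mixed corners of hubs of type $\{s,t\}$. Then $F$ is a strip, and no strand enters it by Lemma~\ref{lem:strip}(2). This contradicts Lemma~\ref{lem:hub}(2).
\item[-] $(p,q)=(3,0)$. The three colours form a triangle with finite labels, one of which is at least $3$. By \eqref{eq:tri}, the turns contribute at least $3\pi-\pi=2\pi$.\qedhere
\end{itemize}
\end{proof}

\subsection{Proof of Theorems~\ref{TH2} and~\ref{TH1}}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{TH2}]
Special transformations preserve $\overline w$, so $w\go\varepsilon$ implies $\overline w=1$. If the converse fails, take the picture of Section~\ref{sec:min} and its skeleton. We have $\kappa(\omega)=2\pi$, so by Lemmas~\ref{lem:vertex} and~\ref{lem:face} the total curvature is at most $3\pi$. This contradicts \eqref{eq:euler}.
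\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH1}]
In a sufficiently large presentation, a triangle whose labels are finite and not all $2$ has all its labels at least $3$. So \eqref{eq:tri} holds, and Theorem~\ref{TH2} applies.
\end{proof}

\end{document}
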